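\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\newtheorem{thmaa}{Theorem}
\renewcommand{\thethmaa}{\Alph{thmaa}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Tt}{\mathcal T}\newcommand{\Oo}{\mathcal O}\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}\newcommand{\smm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Small origami and the compactified free field]{Small origami on Riemann surfaces\\ and the compactified free field}
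\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dimer model on t-embeddings into a locally flat surface of any genus, closed or with reflecting boundary. The surface has finitely many conical singularities of arbitrary angles, at which the angle condition may fail. We prove that if the origami maps tend to zero, then the instanton component and all height correlations converge to those of a compactified free field, whose shift is given by the rotational monodromy of the origami map. We assume neither tightness, nor genericity, nor any bound on the shapes of the faces. Under a mild condition at the microscopic scale the height also converges as a random distribution. In particular, Basok's identification theorem holds unconditionally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kenyon \cite{Ken00,Ken01} proved that the fluctuations of the domino height function in a simply connected Temperleyan domain converge to the Gaussian free field. On a surface with handles or holes the centered height $\bar h$ is multivalued, and its differential splits as
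\[
d\bar h=d\Phi+\Psi,
\]
where the \emph{scalar component} $\Phi$ is a function and the \emph{instanton component} $\Psi$ is a harmonic $1$-form. The expected limit is the \emph{compactified free field} $d\phi+\psi$, centered. Here $\phi$ is a Gaussian free field, and $\psi$ is an independent discrete Gaussian on a translate of the lattice of integer harmonic forms. The translation is called the \emph{shift}.

On the torus, results of this kind are due to Boutillier and de Tili\`ere \cite{BdT09}, Dub\'edat \cite{Dub15}, and Dub\'edat and Gheissari \cite{DG15}. For Temperleyan graphs on general surfaces, Berestycki, Laslier and Ray \cite{BLR25,BLR24} proved that a universal limit exists. Basok \cite{Bas23} obtained the compactified free field in every genus, using t-embeddings \cite{CLR23,KLRR22} into flat surfaces with conical singularities.

Basok's theorem has two limitations. First, it is conditional: tightness of the heights and a first moment bound are assumed. They are verified in \cite{Bas23} when certain values of theta functions do not vanish, which covers generic data and multiply connected domains. Second, the graphs are rigid. All cone angles equal $4\pi$, and near each cone point the graph is a double cover of a Temperleyan isoradial graph. Elsewhere the faces are uniformly non-degenerate, the origami map is of the order of the mesh size, and an additional algebraic identity holds at each white face. We remove both limitations.

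\subsection*{Main results}
Glue a surface from convex Euclidean polygons colored black and white in a chessboard fashion. A dimer is a pair of polygons sharing a side, and its weight is the length of that side. Suppose that the black angles and the white angles each add up to $\pi$ at all but a fixed number of vertices. Away from these singular vertices the surface can locally be folded along all the sides. The folding is the \emph{origami map}.

\begin{thmaa}\label{A}
Let a sequence of such surfaces, each with as many black as white polygons, converge to a flat surface with conical singularities, closed or with reflecting boundary. Suppose that the origami maps tend to zero and that their rotational monodromy converges to $\vartheta$. Then the instanton components and all multi-point correlations of the centered heights converge jointly to those of a centered compactified free field. Its shift is $-\vartheta/2\pi$, plus an explicit term coming from the vertices whose black and white angles differ.
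\end{thmaa}

The monodromy takes values in a compact group, so it always converges along subsequences. The faces may be arbitrarily small or thin, and their degrees are unrestricted.

\begin{thmaa}\label{B}
Suppose in addition that the origami maps are uniformly contracting above a scale $\delta\to0$, and that balls of radius $\delta$ contain at most $\delta^{-o(1)}$ vertices. Then the centered heights converge in law in $H^{-t}$ for every $t>0$, and the moments of their integrals against test functions converge.
\end{thmaa}

The precise statements are Theorems~\ref{main1} and~\ref{main2}. The graphs of \cite{Bas23} satisfy these assumptions, which gives the following.

\begin{cor}\label{corB}
The tightness and first moment hypotheses of \cite[Theorem~1]{Bas23} hold for every sequence of adapted graphs considered there. Hence, on every marked surface and for every limit of the gauge forms, the centered heights converge to the centered compactified free field, with all moments. The formula \cite[Theorem~4]{Bas23} for ratios of signed partition functions holds unconditionally as well.
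\end{cor}

We do not know whether the additional assumption of Theorem~\ref{B} can be dropped. On bordered surfaces we treat only the reflecting boundary conditions of \cite{Bas23}.

\subsection*{Discussion of the proof}
The local analysis rests on the fact that the primitive of a function in the kernel of the Kasteleyn operator is a piecewise affine map with non-negative Jacobian. A count of angles gives an argument principle for such maps. At a regular vertex it implies a Cauchy estimate, which we use in place of the regularity theory of \cite{CLR23} and its fatness assumption. At a singular vertex it determines the order of growth of the limits, so no local model is needed there. Related index arguments are known for circle packings \cite{HS96} and Tutte embeddings \cite{GGT06}.

Following Dub\'edat and Basok, we then perturb the Kasteleyn operator by a connection and study the variation of its determinant. Our connections are flat and \emph{complex}. The determinant is then an entire function, and the maximum principle carries its convergence across the theta divisor. This gives tightness. The limit is identified from its quasi-periodicity, which proves the form of the bosonization identity \cite{ABMNV87,Bas23} that we need.

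\subsection*{Relation to the works of Chelkak and Deiman and of Basok}
The discrete Gaussian component has recently been obtained for Temperleyan domains with holes \cite{Nic25} and for cylinders with Temperleyan boundaries of two colors \cite{CD26}. Extending the latter work, Basok \cite{Bas25} showed that continuous determinantal formulas with suitable singularities and boundary behavior always describe a compactified free field, under a signed measure and with some shift. That theorem takes the limit of the inverse Kasteleyn operator as its input. Here we establish this limit, compute the shift, and return to the probability measure. As in \cite{CD26}, boundedness of the inverse operator is deduced from uniqueness for the limiting problem.

\section{Background and formulation of main results}

\subsection{Locally flat metrics with conical singularities}
Let $\Sigma_0$ be a compact connected Riemann surface, possibly with boundary. Let $\Sigma$ be its double and $\sigma$ the antiholomorphic involution. If $\Sigma_0$ is closed, $\Sigma$ is the disjoint union of $\Sigma_0$ and its mirror image. Fix distinct interior points $p_1,\dots,p_m$ of $\Sigma_0$, where $m\ge0$, and let $P$ consist of these points and their mirror images.

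We fix a $\sigma$-invariant conformal metric on $\Sigma$ that is flat off $P$ and has a cone of angle $\theta_j>0$ at $p_j$. Flat coordinates are denoted by $z$, and $\zeta=z^{2\pi/\theta_j}$ is a conformal coordinate at $p_j$. We put $r(x)=\min(1,\dist(x,P))$ and $*dx=dy$.

\subsection{Assumptions on the graphs}
For each $k$ let $\Sigma^k$ be a surface glued side to side from finitely many Euclidean polygons with angles less than $\pi$, called \emph{faces}. They are colored so that each edge separates a black face $b$ from a white face $w$. We identify $\Sigma^k$ with $\Sigma$ by an orientation preserving $(1+o(1))$-bi-Lipschitz homeomorphism. We require that $\sigma$ be an isometry of $\Sigma^k$ preserving the colored decomposition, that the points of $P$ be vertices, and that no vertex lie on $\partial\Sigma_0$. Thus each boundary component crosses edges at right angles and runs through a cycle of symmetric faces. Vertices outside $P$ are called \emph{regular}.

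\begin{itemize}
\item[(A1)] At each regular vertex the black angles and the white angles each add up to $\pi$. The corresponding sums $\theta^\bullet_{j,k},\theta^\circ_{j,k}$ at $p_j$ have limits $\theta_j^\bullet,\theta_j^\circ$, and $\sum_j(\theta^\bullet_{j,k}-\theta^\circ_{j,k})=0$.
\end{itemize}
Adding the angles of all faces shows that the last condition means that there are equally many faces of the two colors. It is therefore necessary for a dimer cover to exist.

On a simply connected subset of $\Sigma^k\smm P$ let $\Tt$ be an isometric coordinate. The origami map $\Oo$ is the continuous map to $\CC$ that is an orientation preserving isometry on each white face and an orientation reversing isometry on each black face. It is $1$-Lipschitz and is unique up to rotations and translations.

\begin{itemize}
\item[(A2)] The oscillation of $\Oo$ on each closed disc in $\Sigma\smm P$ tends to zero as $k\to\infty$.
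\end{itemize}
In particular, the diameters of the faces tend to zero.

Continuation along a loop $\gamma\subset\Sigma_0\smm P$ multiplies $d\Oo$ by a factor $e^{i\vartheta_k(\gamma)}$. Along a boundary component, $d\Oo$ sends the positive unit tangent to the same vector $\mathbf e$ in all white faces. For a path $\gamma$ with both ends on $\partial\Sigma_0$, continue $\Oo$ along $\gamma$ and let $\vartheta_k(\gamma)$ be the angle from the initial $\mathbf e$ to the final one. This defines a class $\vartheta_k\in H^1(\Sigma_0\smm P,\partial\Sigma_0;\RR/2\pi\ZZ)$.

\begin{itemize}
\item[(A3)] The classes $\vartheta_k$ converge to a class $\vartheta$.
\end{itemize}
The next assumption is used only for Theorem~\ref{main2}. Its first half is the condition $\mathrm{Lip}(\kappa,\delta)$ of \cite{CLR23}.
\begin{itemize}
\item[(B)] There are $\kappa<1$ and $\delta=\delta_k\to0$ such that, in each Euclidean disc of $\Sigma^k\smm P$, we have $|\Oo(x)-\Oo(y)|\le\kappa|\Tt(x)-\Tt(y)|$ whenever $|\Tt(x)-\Tt(y)|\ge\delta$. Each ball of radius $\delta$ contains at most $\delta^{-o(1)}$ vertices.
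\end{itemize}
Under (B) all faces have diameter $O(\delta)$. We often omit the index $k$. Constants do not depend on $k$, which is always taken large enough.

\subsection{Dimer model and Kasteleyn operator}
Let $G$ be the bipartite graph dual to the decomposition, and let $G_0$ be its subgraph formed by the faces in the interior of $\Sigma_0$. We choose a perfect matching $D$ of $G_0$ with probability proportional to the product of the lengths of the corresponding edges.

Let $K(e)$ be the length of $e$ with a sign, such that the product of the signs at each vertex of degree $2d$ is $(-1)^{d+1}$. Such signs exist on $\Sigma_0$, and we extend them by symmetry. Let $K(w,b)$ be the sum of $K(e)$ over the edges between $w$ and $b$. We use the following form of Kasteleyn's theorem \cite{CR07}: \emph{the sign with which a dimer cover of $G$ enters $\det K$ depends only on the homology class of its difference with a fixed cover.} The same holds for $G_0$, as one sees by adding a fixed cover of the rest of $G$.

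Locally on $\Sigma\smm P$ there are unit complex numbers $\eta_b,\eta_w$ such that the increment of $\Tt$ along an edge $e$, oriented with $w$ on the left, is
\begin{equation}\label{eta}
\Delta\Tt(e)=\bar\eta_w\bar\eta_bK(e).
\end{equation}
They are unique up to $(\eta_b,\eta_w)\mapsto(\alpha\eta_b,\bar\alpha\eta_w)$. Indeed, crossing a white angle $\varphi$ counterclockwise from $e$ to $e'$ multiplies $\eta_b$ by $-e^{-i\varphi}\sgn(K(e)K(e'))$. Hence a full turn around a vertex acts by
\begin{equation}\label{mono}
\eta_b\mapsto e^{i(\pi-\theta^\circ)}\eta_b,\qquad \eta_w\mapsto e^{i(\pi-\theta^\bullet)}\eta_w,
\end{equation}
which is trivial at a regular vertex. We take $d\Oo=\eta_w^2\,d\Tt$ on white faces and $d\Oo=\bar\eta_b^2\,d\bar\Tt$ on black faces.

\subsection{Height function and compactified free field}
For an edge path $\gamma$ and $e\in\gamma$, put $\sgn_\gamma(e)=1$ if the white face is on the left and $-1$ otherwise. The height increment along $\gamma$ is $h_D(\gamma)=\sum_{e\in\gamma\cap D}\sgn_\gamma(e)$. Let $K_\gamma$ be the matrix built, as $K$ is, from the weights $\sgn_\gamma(e)K(e)$ on $\gamma$ and zero elsewhere.

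Let $\Hh$ be the space of real harmonic $1$-forms on $\Sigma$ with $\sigma^*\psi=-\psi$, with inner product $(\psi,\psi')=\int_{\Sigma_0}\psi\wedge*\psi'$. It is identified with $H^1(\Sigma_0,\partial\Sigma_0;\RR)$, and $\Lambda\subset\Hh$ denotes the integer lattice.

Draw $G$ with a vertex inside each face, and extend $\bar h=h_D-\EE h_D$ to a multivalued function constant on the faces of $G$. Under (B) one may use any drawing in which each face of $G$ stays within $O(\delta)$ of the corresponding vertex. Write $d\bar h=d\Phi_k+\Psi_k$ with $\Psi_k\in\Hh$. The function $\Phi_k$ vanishes on $\partial\Sigma_0$, and is defined modulo constants if $\Sigma_0$ is closed.

Let $\phi$ be the Gaussian free field on $\Sigma_0$, with the same convention. Its covariance is $\pi^{-1}\mathsf G$, where $\mathsf G(x,y)\sim-\frac1{2\pi}\log|x-y|$ is the Green function. Given $\psi_0\in\Hh/\Lambda$, let $\psi$ be independent of $\phi$ with
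\[
\PP[\psi=\xi]\propto\exp\bigl(-\tfrac\pi2\|\xi\|^2\bigr),\qquad \xi\in\psi_0+\Lambda.
\]

We now specify $\psi_0$. By (A1) there is a $\sigma$-invariant real harmonic function $U$ on $\Sigma\smm P$ with
\[
U=\tfrac1{2\pi}(\theta_j^\circ-\theta_j^\bullet)\log|\zeta|+O(1)\quad\text{near }p_j.
\]
By \eqref{mono}, $\vartheta$ and $*dU$ have the same periods around $p_j$. So there is a unique $\psi_0\in\Hh/\Lambda$ such that
\begin{equation}\label{shift}
2\pi\int_\gamma\psi_0\equiv\int_\gamma*dU-\vartheta(\gamma)\pmod{2\pi}
\end{equation}
for all loops and all paths between boundary points. If $\theta_j^\circ=\theta_j^\bullet$ for all $j$, then $\psi_0=-\vartheta/2\pi$.

\subsection{Formulation of main results}

\begin{thma}\label{main1}
Assume \textup{(A1)--(A3)} and define $\psi_0$ by \eqref{shift}. Then $G_0$ has dimer covers for all large $k$. Let $n\ge0$, let $x_1,y_1,\dots,x_n,y_n\in\Sigma_0\smm P$ be distinct points with $x_i\notin\partial\Sigma_0$, and let $x_i^k\to x_i$, $y_i^k\to y_i$. For every continuous function $F$ on $\Hh$ of at most exponential growth,
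\[
\EE\Bigl[F(\Psi_k)\prod_{i=1}^n\bigl(\Phi_k(x_i^k)-\Phi_k(y_i^k)\bigr)\Bigr]\longrightarrow
\EE F(\psi-\EE\psi)\cdot\EE\prod_{i=1}^n\bigl(\phi(x_i)-\phi(y_i)\bigr).
\]
The last expectation is defined by Wick's rule.
\end{thma}

\begin{thma}\label{main2}
Assume also \textup{(B)}. Then $(\Phi_k,\Psi_k)$ converges in law to $(\phi,\psi-\EE\psi)$ in $H^{-t}(\Sigma_0)\times\Hh$ for every $t>0$. Moreover, consider measurable test functions $\chi$ with $|\chi|\le1/r$, of zero mean if $\Sigma_0$ is closed. All joint moments of $\Psi_k$ and of the integrals $\int\Phi_k\chi$ converge, and are bounded uniformly in $\chi$. Integrals and Sobolev spaces refer to the flat metric.
\end{thma}

\subsection{Organization of the paper}
Section~\ref{s:local} contains the local analysis. Section~\ref{s:szego} introduces the continuous kernel, and Section~\ref{s:inverse} shows that the inverse Kasteleyn operator converges to it. Section~\ref{s:det} proves convergence of the determinant, whose limit is identified in Section~\ref{s:bos}. The main results are proved in Section~\ref{s:proof}.

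\section{T-embeddings and the argument principle}\label{s:local}

\subsection{Solutions and their primitives}
The constructions in this subsection are those of \cite{CLR23}, in a real gauge. A function $u$ on black faces is a \emph{solution} in a set if $(Ku)(w)=0$ for all white faces $w$ meeting that set. \emph{Left solutions} $v$ are defined by $vK=0$. Everything below applies to them after exchanging the colors and conjugating $\Oo$.

Triangulate the white faces by diagonals, and let $u$ be a real solution. By \eqref{eta}, the form $\eta_bu(b)\,d\Tt$ on black faces has increment $\bar\eta_wK(e)u(b)$ along $e$. It therefore has a continuous local primitive $I$ that is affine on black faces and on white triangles. On a black face $I$ is a similarity with Jacobian $u(b)^2$. A white face is mapped into a line of direction $\bar\eta_w$. Thus $\det dI\ge0$.

For $c\in\CC$ the function $u_c(b)=\bar\eta_bc+\eta_b\bar c$ is a solution with primitive $I_c=c\Tt+\bar c\bar\Oo$. On each white triangle there is a unique $f\in\CC$ with
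\[
dI=f\,d\Tt+\bar f\,d\bar\Oo.
\]
On a black face we let $f$ take its value on any adjacent white triangle. The formula remains true there, and $u(b)=u_f(b)$.

Near $p\in P$ we always normalize $I(p)=0$. By \eqref{mono}, a turn around $p$ then multiplies $I$ by $e^{i(\pi+\theta^\bullet)}$. In particular, $|I|$ and the pullbacks of rotation invariant forms are single-valued.

We extend the real-linear maps $u\mapsto f,\bar f,I,\bar I$ to complex solutions by complex linearity, and denote the results by $f^+,f^-,I^+,I^-$. For a left solution we write $g^\pm,J^\pm$, so that $v(w)=\bar\eta_wg^++\eta_wg^-$. Then
\begin{equation}\label{bilinear}
vK_\gamma u=\int_\gamma f^+g^+d\Tt+f^-g^-d\bar\Tt+f^+g^-d\Oo+f^-g^+d\bar\Oo.
\end{equation}
Indeed, the integrand equals $v(w)\eta_w\,dI^+$ on white faces and $u(b)\eta_b\,dJ^+$ on black faces, and both have increment $v(w)K(e)u(b)$ along $e$. The integrand is thus closed, and $\gamma$ may be replaced by a homotopic Lipschitz path. In particular,
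\begin{equation}\label{prim}
vK_\gamma u_c=c\int_\gamma dJ^++\bar c\int_\gamma dJ^-.
\end{equation}
A kernel $R(b,w)$ that is a solution in $b$ and a left solution in $w$ gives in the same way four functions $R^{\pm\pm}(z,z')$.

\subsection{The argument principle}

\begin{lemma}\label{arg}
Let $Q$ be a closed Lipschitz disc with a vertex $p$ in its interior and with $Q\cap P\subset\{p\}$. Let $u$ be a real solution in $Q$, and let $I(p)=0$.
\begin{enumerate}
\item On any compact subset of $Q$, the maximum of $|I|$ is attained on the boundary. If $p$ is regular, this holds for every primitive.
\item If $I\ne0$ on $\partial Q$, then the increment of $\arg I$ along $\partial Q$ is at least $\pi+\theta^\bullet$, where $\theta^\bullet$ is the sum of the black angles at $p$.
\item If in addition $p$ is regular and $f=0$ on a white triangle at $p$, then this increment is at least $4\pi$.
\end{enumerate}
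Consequently, $\max_Q|I|$ is at most twice the oscillation of $I$ along one turn of $\partial Q$.
\end{lemma}

\begin{proof}
We use forms $\alpha=\chi(|y|)\,d\arg y$ on $\CC$, where $\chi$ is non-decreasing and vanishes near $0$. They satisfy $I^*d\alpha\ge0$.

(1) Suppose that $t$ lies strictly between the boundary maximum and the maximum. Take $\chi=0$ on $[0,t]$ and $\chi'>0$ afterwards. By Stokes' formula, $u$ vanishes on every black face meeting $\{|I|>t\}$ in the given set. Since $|I|$ is convex on cells, its maximum is attained at a vertex. Then $I$ is constant on all edges at this vertex. Repeating this along an edge path, we reach the boundary, which is a contradiction.

(2), (3) Regard each diagonal as a black face with two sides and zero angles, and define its $\eta_b$ by $\eta_w\eta_b\Delta\Tt\in\RR$. Call a black face \emph{null} if $I$ is constant on it. Let $\Nn$ be the component containing $p$ of the union of $\{p\}$ and the closed null faces. Since $I=0$ on $\Nn$, it lies inside $Q$. Suppose that $\Nn$ has $n_0$ vertices, $n_1$ edges, $n_2$ faces and $q$ holes, so that $n_0-n_1+n_2=1-q$. The black corners at the vertices of $\Nn$ that belong to non-null faces have total angle
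\[
\theta^\bullet+\pi(n_0-1)-\pi(n_1-2n_2)=\theta^\bullet+\pi(n_2-q).
\]
The map $I$ sends each of them to a sector of the same angle at $0$. Let $\chi$ rise from $0$ to $1$ in a small enough neighborhood of $0$. Stokes' formula shows that the increment of $\arg I$ is at least this total angle. The increment is also congruent to $\pi+\theta^\bullet$ modulo $2\pi$. It remains to show that $n_2-q\ge0$ in case (2) and $n_2-q\ge2$ in case (3).

By (1), $I$ vanishes in the holes. If a white triangle in a hole has a side on $\Nn$, its three black neighbors are null and touch $\Nn$, so they belong to $\Nn$. Hence each hole is a single white triangle. To a real function $a$ on the faces of $\Nn$ assign the circulations of $\eta_ba(b)\,d\Tt$ around the holes, each multiplied by its $\eta_w$. This is a linear map $\RR^{n_2}\to\RR^q$.

We claim that it is onto. Let a function $v$ on the holes be orthogonal to its image, and extend $v$ by zero to the other white triangles. Then $\eta_wv\,d\Tt$ has zero circulation around every black face. So it has a primitive $J$ with $J(p)=0$, with $dJ=0$ near $\partial Q$, and with Jacobian $v^2$ on the holes and $0$ elsewhere. Stokes' formula for $\Im(\bar J\,dJ)$ gives $v=0$.

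The kernel therefore has dimension $n_2-q\ge0$. In case (3) the kernel contains the restrictions of the solutions $u_c$. These depend injectively on $c\in\CC$, because $\Nn$ contains all three sides of a triangle. Thus $n_2-q\ge2$.

Finally, the curve $I(\partial Q)$ either meets $0$ or turns around it by at least $\pi$. Together with (1) this gives the last assertion.
\end{proof}

\begin{lemma}\label{cauchy}
Let $u$ be a real solution in a closed Euclidean disc $B(p,s)$ centered at a regular vertex. Suppose that $|\Oo-\Oo(p)|\le\kappa s$ on its boundary, where $\kappa<1$. Then on every white triangle at $p$,
\[
|f|\le\frac{\max_{\partial B(p,s)}|I-I(p)|}{(1-\kappa)s}.
\]
\end{lemma}

\begin{proof}
Suppose that a value $c=f$ violates the bound. Normalize $\Tt,\Oo,I$ to vanish at $p$. On the boundary circle $|I-\bar c\bar\Oo|<|c\Tt|$, so $\arg(I-I_c)$ increases by $2\pi$. This contradicts Lemma~\ref{arg}(3) applied to $u-u_c$.
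\end{proof}

We also need a maximum principle at a logarithmic branch point.

\begin{lemma}\label{branch}
Let $B(x,s)$ be a Euclidean disc centered at a regular vertex. Let $u$ be a real solution on the universal cover of the punctured disc that increases by $u_c$ at each counterclockwise turn, and let $I$ be any primitive. On one sheet, cut along a radius, $\sup|I|$ exceeds the supremum over the boundary circle by at most $C|c|s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{arg}(1) we may assume $c\ne0$. For $|\alpha|=1$ put $H=\Re(\bar\alpha I)$. It is continuous at $x$, and each turn increases it by $\ell=\Re(\bar\alpha(I_c-I_c(x)))$. Since $\Oo$ is $1$-Lipschitz, $\ell\ge0$ on the radius where $\bar\alpha c(\Tt-\Tt(x))>0$, and $\ell\le0$ on the opposite radius. Let $X$ be a sector of angle $7\pi$ running counterclockwise from a lift of the first radius to a lift of the second. As $|\ell|\le2|c|s$, it suffices to show that the maximum of $H$ on $X$ is attained on the outer arc.

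A value of $H$ on the initial radius is at most the value one sheet later. A value on the final radius is at most the value one sheet earlier. So we only need to exclude maxima at $x$ and at interior points. By continuity we may take $\alpha$ generic and add to $u$ a small generic $u_{c'}$. Then $H$ is non-constant on each edge and diagonal meeting $X$, and a local maximum must be at a vertex.

Along an edge with $w$ on the left, $H$ has increment $\Re(\bar\alpha\bar\eta_w)K(e)u(b)$. At a vertex of degree $2d$ other than $x$, the product of the outgoing increments therefore has sign $(-1)^d(-1)^{d+1}=-1$. So one of these increments is positive. At $x$, the values of $u$ on three consecutive lifts of an adjacent black face form an arithmetic progression. Two consecutive values have the same sign, and the same computation applies to the $2d$ edges between these two lifts.
\end{proof}

\subsection{Limits of solutions}
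Under (A2), Lemma~\ref{cauchy} applies on every fixed scale, so local bounds on $f$ and on the oscillation of $I$ are equivalent. In each chart we choose $\Tt\to z$ and $\Oo\to0$.

\begin{lemma}\label{limit}
Let $u_k$ be real solutions on $\Sigma^k$.
\begin{enumerate}
\item If their primitives $I_k$ are locally bounded in a chart, then along a subsequence $I_k$ converges to a holomorphic function $I$, and $f_k\to f=dI/dz$, locally uniformly.
\item Suppose that $u_k$ are solutions in a disc around $p_j$ and that $f_k$ are bounded on an annulus around $p_j$. Then $I_k$ are bounded inside the annulus, and every limit satisfies $f=O(|\zeta|^{(\pi-\theta_j^\circ)/2\pi})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $I_k$ are uniformly Lipschitz on compact sets. Let $I$ be a limit. We have $\det d(I_k+I_c)\ge0$, and Jacobians are weakly continuous. Hence almost everywhere $|\partial I+c|\ge|\bar\partial I|$ for all $c$, which gives $\bar\partial I=0$. Now apply Lemma~\ref{cauchy} to $u_k-u_{f(z)}$ on a disc of small radius $s$ near $z$. This gives $|f_k-f(z)|\le Cs+o(1)/s$ at $z$, locally uniformly.

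(2) Boundedness follows from the last assertion of Lemma~\ref{arg}. A non-zero limit $I$ is bounded and has multiplicative monodromy, so it is $\zeta^a$ times a holomorphic function that does not vanish at $0$. Lemma~\ref{arg}(2) on a small circle gives $2\pi a\ge\pi+\theta_j^\bullet$. Since $z=\zeta^{\theta_j/2\pi}$ and $\theta_j=\theta_j^\bullet+\theta_j^\circ$, the claim follows.
\end{proof}

The next lemma is needed only for Theorem~\ref{main2}. Put $\Ee(Q)=\int_Q\det dI$.

\begin{lemma}\label{energy}
Assume \textup{(B)}.
\begin{enumerate}
\item For each $\eps>0$ there is $C$ such that every real solution in a Euclidean disc $B(x,2s)$ with $s\ge C\delta$ satisfies
\[
\osc_{B(x,s)}I\le\eps\osc_{B(x,2s)}I+C\,\Ee(B(x,2s))^{1/2}.
\]
\item There is $\beta\in(0,1)$ such that every real solution in a fixed small disc $B(p,s_0)$, $p\in P$, satisfies $|f|\le Cr^{\beta-1}\sup|I|$ wherever $C\delta\le r\le s_0/2$.
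\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take counterexamples with $C\to\infty$, rescaled so that $s=1$ and the oscillation on the larger disc is $1$. Then $\Ee\to0$. By Lemma~\ref{cauchy} we may pass to a locally Lipschitz limit $I$, which is non-constant, and to a $\kappa$-Lipschitz limit $\Oo$. Before the limit, $\det d(I+I_c)-\det dI_c$ equals $u^2+2uu_c$ on black faces and $0$ on white faces. It tends to zero in $L^1$, so in the limit it vanishes almost everywhere for all $c$.

The determinant is a quadratic form of signature $(2,2)$. We have shown that $dI$ is a null vector orthogonal to the plane $\{dI_c\}$. This plane is positive definite because $\kappa<1$, so its orthogonal complement is negative definite. Hence $dI=0$, a contradiction.

(2) Let $M_n$ and $\Ee_n$ be the maximum of $|I|$ and the energy on $B(p,2^{-n}s_0)$, for radii at least $C\delta$. Stokes' formula and Lemma~\ref{cauchy} give $\Ee_n\le CM_{n-1}^2$. Cover the $n$th circle by boundedly many small discs. The last assertion of Lemma~\ref{arg} and part (1) give
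\[
M_n^2\le\tfrac12M_{n-1}^2+C(\Ee_{n-1}-\Ee_{n+1}).
\]
Summing over $l\le n\le l+j$ yields $jM_{l+j}^2\le CM_{l-2}^2$. Thus $M_n$ decays geometrically, and Lemma~\ref{cauchy} finishes the proof.
\end{proof}

\section{Szeg\H o kernel perturbed by a complex connection}\label{s:szego}

\subsection{Line bundles}
Cover $\Sigma\smm P$ by a $\sigma$-invariant locally finite family of small discs, those meeting $\partial\Sigma_0$ being symmetric. We choose the coordinates and $\eta$ in these charts so that
\begin{equation}\label{sym}
z\circ\sigma=\bar z,\qquad\Tt\circ\sigma=\bar\Tt,\qquad\eta_{\sigma b}=\bar\eta_b,\qquad\eta_{\sigma w}=-\bar\eta_w,
\end{equation}
and so that $\Sigma_0$ is the upper half of each symmetric chart. This is possible because $K$ is $\sigma$-invariant. On overlaps the choices of $\eta$ differ by unit constants. We pass to a subsequence along which these constants converge. This is harmless, since the limits in our theorems do not depend on the subsequence.

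Let $V$ be the space of complex harmonic $1$-forms on $\Sigma$ with $\sigma^*A=A$. It is identified with $H^1(\Sigma_0;\CC)$, and $V_\ZZ$ denotes the integer lattice. The pairing $\langle A,\xi\rangle=\int_{\Sigma_0}A\wedge\xi$ makes $V_\ZZ$ and $\Lambda$ dual lattices. In charts we write $A=da$ with $a\circ\sigma=a$.

For $A\in V$ we define holomorphic line bundles $L_A$ and $L_A'$ on $\Sigma$. A section of $L_A$ is a collection of holomorphic functions $f$ in the charts that transforms as $e^a\eta_b$ does in the limit, with $f=O(|\zeta|^{(\pi-\theta^\circ)/2\pi})$ at the points of $P$. A section of $L_A'$ transforms as $e^a\eta_w$ and satisfies $g=O(|\zeta|^{(\pi-\theta^\bullet)/2\pi})$. These exponents agree with \eqref{mono}.

The product $fg\,dz$ identifies $L_A\otimes L'_{-A}$ with the canonical bundle. The residue theorem for $d\log f$ gives $\deg L_A=\sum(\theta^\circ-\pi)/2\pi$ on each component of $\Sigma$, and similarly for $L'_{-A}$. By (A1) the two degrees agree, so both equal the genus minus one.

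The map $A\mapsto A^{0,1}$ is an isomorphism from $V$ onto the antiholomorphic $1$-forms. Hence $L_A$ runs through all bundles of this degree, and
\[
\Theta=\{A\in V:H^0(\Sigma,L_A)\ne0\}
\]
is the preimage of the theta divisor. It is a proper analytic subset of $V$. For $A\notin\Theta$ there is a unique \emph{Szeg\H o kernel} $S_A(z,z')$, see \cite[Chapter~II]{Fay73}. It is a section of $L_A$ in $z$ and of $L'_{-A}$ in $z'$, it depends holomorphically on $A$, and its only singularity is
\[
S_A(z,z')=\frac1{2\pi i(z-z')}+O(1).
\]
For $A,A'\notin\Theta$ the expression $\omega=(S_A-S_{A'})(z,z)\,dz$ is a holomorphic $1$-form on $\Sigma$. We put
\[
\rho_{A,A'}=\omega-\sigma^*\omega\in\Hh\otimes\CC.
\]

\subsection{Two symmetries}

\begin{lemma}\label{period}
Let $\lambda\in\Lambda$, let $\mu\in V_\ZZ$ have the same periods as $\lambda$ along loops in $\Sigma_0$, and put $A_\lambda=\pi{*\lambda}+\pi i\mu\in V$. Then $\Theta+A_\lambda=\Theta$ and $\rho_{A+A_\lambda,A}=-\lambda$.
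\end{lemma}

\begin{proof}
Represent $\lambda$ by a closed form $\lambda'$ supported in the interior of $\Sigma_0$. On $\Sigma$ the forms $\lambda$ and $\mu$ are cohomologous to $\lambda'-\sigma^*\lambda'$ and $\lambda'+\sigma^*\lambda'$. So $\lambda+\mu$ has even periods. It follows that the holomorphic function $X=\exp(-\pi i\int(\lambda+i{*\lambda}))$ has the same monodromy as $\exp\int A_\lambda$. Multiplication by $X$ identifies $L_A$ with $L_{A+A_\lambda}$, and
\[
S_{A+A_\lambda}(z,z')=X(z)X(z')^{-1}S_A(z,z').
\]
Thus $\omega=(2\pi i)^{-1}d\log X=-\frac12(\lambda+i{*\lambda})$, and $\omega-\sigma^*\omega=-\lambda$.
\end{proof}

\begin{lemma}\label{dual}
Fix a representative of $\psi_0$ and put $A_*=-\pi{*\psi_0}$. Let $\mu\in V_\ZZ$.
\begin{enumerate}
\item The set $\Theta$ is symmetric about $A_*$, and $\rho_{A_*-A,A_*-A'}=-\rho_{A_*+A,A_*+A'}$.
\item If $\partial\Sigma_0\ne\varnothing$, then $A_*+\pi i\mu\notin\Theta$.
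\item If $\partial\Sigma_0=\varnothing$, the set of real $A\in V$ with $A_*+\pi i\mu+A\notin\Theta$ is connected, open and dense among real forms.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma_0\smm P$ consider the multivalued holomorphic function
\[
\Xi=\exp\int\bigl(dU+i{*dU}-2\pi i(\psi_0+i{*\psi_0})\bigr).
\]
By \eqref{shift} its argument has monodromy $\vartheta$, which is that of $\eta_w/\eta_b$. Its modulus is a constant times $e^{U-2a_*}$. Again by \eqref{shift}, we can normalize it so that $\Xi/\mathbf e>0$ on all of $\partial\Sigma_0$. In a symmetric chart $\mathbf e=\eta_w^2=-1$ by \eqref{sym}, so $\Xi<0$ on the boundary. We extend $\Xi$ to $\Sigma$ by $\Xi\circ\sigma=\bar\Xi$. By the choice of $U$, multiplication by $\Xi$ is an isomorphism $L_{A_*+A}\to L'_{-A_*+A}$. Serre duality and uniqueness of the kernel now give
\[
S_{A_*-A}(z,z')=-\Xi(z')\Xi(z)^{-1}S_{A_*+A}(z',z),
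\]
which proves (1).

For real $A$ and the form $A_*+\pi i\mu+A$, the transition constants of $e^a$ can be chosen real. Then $f\mapsto\overline{f\circ\sigma}$ is an antilinear involution on the sections of the corresponding bundle.

In case (2), if there is a non-zero section, there is one fixed by this involution. It is real on the boundary in symmetric charts. The holomorphic $1$-form $\Xi f^2dz$ then has a negative integral over $\partial\Sigma_0$, contradicting Stokes' formula. (This use of $\int f^2$ is borrowed from the Ising model \cite{Smi10}.)

In case (3), the involution shows that it suffices to consider sections over $\Sigma_0$. The map $A\mapsto A^{0,1}|_{\Sigma_0}$ identifies the real forms with a complex vector space, in which the excluded set is a proper analytic subset.
\end{proof}

\section{Inverse Kasteleyn operator: convergence and estimates}\label{s:inverse}

Choose a point in each face, symmetrically. For $A\in V$ let $K_A$ be the matrix with edge weights $K(e)\exp\int_w^bA$, the integral being taken across $e$. Locally $K_A=e^{-a}Ke^a$. When $K_A$ is invertible we put, in any pair of charts,
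\[
R_A(b,w)=e^{a(b)-a(w)}K_A^{-1}(b,w).
\]
Off the diagonal, this kernel is a solution in $b$ and a left solution in $w$.

\subsection{Convergence}

\begin{prop}\label{kernel}
Let $A$ range over a compact subset of $V\smm\Theta$. For large $k$ the matrix $K_A$ is invertible, and
\[
R_A^{++}(z,z')\to S_A(z,z'),\qquad R_A^{--}(z,z')\to-S_A(\sigma z,\sigma z'),\qquad R_A^{+-},R_A^{-+}\to0.
\]
The convergence is uniform in $A$ and locally uniform in distinct $z,z'\in\Sigma\smm P$. For $R_A-R_{A'}$ it holds on the diagonal as well.
\end{prop}

\begin{proof}
Take vertices $x,y$ in one chart at a definite distance from each other, a simple edge path $\gamma$ from $x$ to $y$ within $o(1)$ of the segment $[x,y]$, and $|c|\le1$. To prove uniformity we may let $A,x,y,c$ depend on $k$ and converge. Suppose that
\begin{equation}\label{source}
K_Au=e^{-a}K_\gamma u_c.
\end{equation}
Add $u_c$ to $e^au$ at each crossing of $\gamma$ from right to left. By \eqref{source} the result is a multivalued solution, with additive monodromy $u_c$ around $x$ and $-u_c$ around $y$. Take its branch cut along $[x,y]$. Remove fixed small discs around $x$, $y$ and the points of $P$, and let $N$ be the supremum of $|f^\pm|$ over the rest of $\Sigma$.

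By Lemmas~\ref{arg} and~\ref{branch}, the primitives in the removed discs are $O(N+|c|)$. Suppose that $N>0$ and $|c|/N\to0$ along a subsequence. Divide by $N$ and apply Lemma~\ref{limit}. The limits $f^+$ and $f^-\circ\sigma$ are holomorphic, have no jump, and are not both zero. Their primitives are bounded near the branch points, so these singularities are removable. By Lemma~\ref{limit}(2) and \eqref{sym}, both limits are global sections of $L_A$. This contradicts $A\notin\Theta$. Hence $N=O(|c|)$. The case $c=0$ shows that the square matrix $K_A$ is invertible.

The solution of \eqref{source} therefore has subsequential limits. We claim that they are
\[
f^+(z)=c\int_x^yS_A(z,z')\,dz',\qquad f^-(z)=-\bar c\int_x^yS_A(\sigma z,\sigma z')\,d\bar z'.
\]
Indeed, the right-hand sides have the required jumps, and their primitives are bounded near $x$ and $y$. As above, the differences give global sections of $L_A$ and vanish.

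We have $e^au=R_AK_\gamma u_c$. By \eqref{prim} with $c=1$ and $c=i$, we have just found the limits of the primitives of $R_A$ in the second variable. Lemma~\ref{limit}(1) in this variable gives the stated convergence.

Finally, $R_A-R_{A'}$ is a solution in each variable also on the diagonal. Lemmas~\ref{arg}(1) and~\ref{limit}(1) extend its convergence from a small circle around $z'$ to the enclosed disc.
\end{proof}

Let $K_{0,A}$ be the restriction of $K_A$ to $G_0$. It describes the action of $K_A$ on $\sigma$-odd functions, so it is invertible whenever $K_A$ is. In the gauge above, its inverse is
\[
R_{0,A}(b,w)=R_A(b,w)-R_A(b,\sigma w).
\]
For a path $\gamma$ in $\Sigma_0$ put $\hat\gamma=\gamma-\sigma\gamma$. We use the same letter for a Lipschitz path and for edge paths approximating it.

\begin{cor}\label{traces}
Let $\gamma_1,\dots,\gamma_n$ be disjoint paths in $\Sigma_0\smm P$. Locally uniformly in $A,A'\notin\Theta$, with $z_{n+1}=z_1$,
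\begin{align*}
\Tr(K_{\gamma_1}R_{0,A}\cdots K_{\gamma_n}R_{0,A})&\to\int_{\hat\gamma_1}\!\cdots\!\int_{\hat\gamma_n}\prod_iS_A(z_i,z_{i+1})\,dz_i\qquad(n\ge2),\\
\Tr\bigl(K_{\gamma_1}(R_{0,A}-R_{0,A'})\bigr)&\to\int_{\gamma_1}\rho_{A,A'}.
\end{align*}
\end{cor}

\begin{proof}
Put $\sigma_+=\mathrm{id}$ and $\sigma_-=\sigma$. By \eqref{sym} and Proposition~\ref{kernel},
\[
R_{0,A}^{\epsilon\epsilon'}(z,z')\to\epsilon\,S_A(\sigma_\epsilon z,\sigma_{\epsilon'}z').
\]
Apply \eqref{bilinear} along each path. The coefficients converge uniformly, while $d\Tt\to dz$ and $d\Oo\to0$ weakly-$*$ in $L^\infty$ along each path. The remaining sum over the signs is the integral over the chains $\hat\gamma_i$.
\end{proof}

\subsection{Estimates near the diagonal and the singularities}
This subsection is used only for Theorem~\ref{main2}.

\begin{prop}\label{bound}
Assume \textup{(B)}, and let $A,A'$ range over a compact subset of $V\smm\Theta$. Put $s=\min(\dist(z,z'),r(z'))$. If $s\ge C\delta$ and $r(z)\ge C\delta$, then
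\[
|R_A^{\pm\pm}(z,z')|\le\frac{C\,r(z')^{\beta-1}\log(2/s)}{\min(\dist(z,z'),r(z))}.
\]
If $r(z)\ge C\delta$, then $|(R_A-R_{A'})^{\pm\pm}(z,z)|\le Cr(z)^{2\beta-2}$.
\end{prop}

\begin{proof}
Start from Proposition~\ref{kernel} and apply Lemmas~\ref{limit}(2) and~\ref{energy}(2) in each variable. This gives the second bound. It also gives
\begin{equation}\label{far}
|R_A^{\pm\pm}(z,z')|\le Cr(z)^{\beta-1}r(z')^{\beta-1}
\end{equation}
when $\dist(z,z')$ is bounded below.

Now let $z,z'$ be close. Choose a disc $Q=B(p,s_0)$ of radius of order one around a vertex $p$, with $z,z'\in B(p,s_0/4)$ and $B(p,2s_0)\cap P\subset\{p\}$. We take $p\in P$ if $z,z'$ are near $P$, and otherwise a regular vertex at a definite distance from them.

Let $x$ be a vertex of the black triangle that defines the value at $z'$. Let $y$ be any vertex at distance $s'\asymp s$ from $x$, with $s'/s$ small. Let $u$ be the real or the imaginary part of $R_AK_\gamma u_c$, with $\gamma$ and $c$ as in \eqref{source}. By \eqref{far} and \eqref{prim}, on the annulus $s_0/2\le\dist(\cdot,p)\le2s_0$ we have
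\[
|f|\le C\tau,\qquad\text{where }\tau=s\,r(z')^{\beta-1}\ge s.
\]

Cut $Q$ along $[x,y]$ and along a segment from $y$ to $\partial Q$ that moves away from $p$. Let $I$ be the primitive with $I(p)=0$, and put $M=\sup_Q|I|$. The jump of $I$ across the cut vanishes at $x$ and has total variation $O(s)$. Apply Stokes' formula to $\Im(\bar I\,dI)$, and integrate by parts along the cut. This gives
\begin{equation}\label{area}
\Ee(Q)\le C(M+\tau)\tau.
\end{equation}

Let $d(q)=\dist(q,\{p,x,y\})$. Let $o$ be the supremum of the oscillations of $I$, continued across the cut, over the discs $B(q,d(q)/C_0)$ with $q\in Q$ and $d(q)\ge s'/10$. Here $C_0$ is a large constant. By Lemmas~\ref{arg} and~\ref{branch}, the oscillation of $I$ within distance $s'/5$ of each of $p,x,y$ is $O(o+\tau)$. This has two consequences. Chains of discs give
\[
M\le C(o+\tau)\log(2/s),
\]
and the oscillation on each doubled disc is $O(o+\tau)$.

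The energy of a doubled disc is at most $2\Ee(Q)+C\tau^2$, since continuation across $[x,y]$ changes $u$ by $O(1)$ on an area $O(s^2)$. Lemma~\ref{energy}(1) with small $\eps$ therefore gives $o^2\le C\Ee(Q)+C\tau^2$. Combining this with \eqref{area} and the bound on $M$, we obtain
\[
o\le C\tau\log(2/s).
\]
By Lemma~\ref{cauchy}, $|f(z)|\le C\tau\log(2/s)/d(z)$. By \eqref{prim}, this bounds the increment from $x$ to $y$ of the primitives of $R_A$ in the second variable. Lemma~\ref{cauchy} in that variable, on a disc of radius of order $s$ around $x$, gives the first bound.
\end{proof}

\section{Determinant of $K_A$ as a generating function}\label{s:det}

Since $K_{0,A}$ is invertible for $A\notin\Theta$, the graph $G_0$ has a dimer cover $D_0$. Let $\psi_D\in\Lambda$ be the class of $h_D-h_{D_0}$. The integral of $A$ over the cycle $D-D_0$, with dimers oriented from white to black, is $\langle A,\psi_D\rangle$. By Kasteleyn's theorem there are signs $s_k(\xi)$ such that $\det K_{0,A}$ equals, up to the exponential of an affine function of $A$,
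\[
Z_k(A)=\EE\bigl[s_k(\psi_D)e^{\langle A,\psi_D\rangle}\bigr].
\]

Let $\Cum_k(A;\gamma_1,\dots,\gamma_n)$ be the joint cumulant of the increments $h_D(\gamma_i)$ under the complex measure with density $s_k(\psi_D)e^{\langle A,\psi_D\rangle}/Z_k(A)$. Multiply the edge weights along $\gamma_i$ by $\exp(t_i\sgn_{\gamma_i})$ and differentiate the logarithm of the determinant. For disjoint paths this gives
\begin{equation}\label{cum}
\Cum_k(A;\gamma_1,\dots,\gamma_n)=(-1)^{n-1}\sum\Tr(K_{\gamma_{i_1}}R_{0,A}\cdots K_{\gamma_{i_n}}R_{0,A}),
\end{equation}
where the sum is over the cyclic orders of $1,\dots,n$.

For a holomorphic function on $V$ we define the gradient, with values in $\Hh\otimes\CC$, by $\nabla\langle A,\xi\rangle=\xi$. We put $\partial_\gamma=\int_\gamma\nabla$. A \emph{relative cycle} is a loop or a path between boundary points. For a relative cycle $\ell$ the difference $h_D(\ell)-\int_\ell\psi_D$ is deterministic. Hence $\Cum_k(A;\ell)-\partial_\ell\log Z_k(A)$ does not depend on $A$, and
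\begin{equation}\label{der}
\Cum_k(A;\ell,\gamma_1,\dots,\gamma_n)=\partial_\ell\Cum_k(A;\gamma_1,\dots,\gamma_n),\qquad n\ge1.
\end{equation}

We shall use the following \emph{extension principle}. If entire functions on $V$ are bounded, or converge, locally uniformly on $V\smm\Theta$, then they do so locally uniformly on $V$. Indeed, each point of $\Theta$ is the center of a complex disc whose boundary avoids $\Theta$, and the maximum principle applies to this disc and to its small translates.

\begin{prop}\label{det}
Fix $A_0\notin\Theta$. After translating $\psi_D$ by a deterministic $\lambda_k\in\Lambda$, the functions $Z_k/Z_k(A_0)$ converge locally uniformly on $V$ to an entire function
\[
Z(A)=\sum_{\xi\in\Lambda}\hat Z(\xi)e^{\langle A,\xi\rangle}.
\]
Its coefficients are real up to a common factor. Off $\Theta$ it has no zeros, and
\begin{equation}\label{grad}
\nabla\log Z(A)-\nabla\log Z(A')=\rho_{A,A'}.
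\end{equation}
\end{prop}

\begin{proof}
Corollary~\ref{traces} for relative cycles gives $\nabla\log Z_k(A)-\nabla\log Z_k(A_0)\to\rho_{A,A_0}$. Put $\nu_k=\nabla\log Z_k(A_0)$. Since $V\smm\Theta$ is connected, the functions
\[
e^{-\langle A-A_0,\nu_k\rangle}Z_k(A)/Z_k(A_0)
\]
converge on it to a function without zeros. By the extension principle they converge on $V$.

Both $Z_k$ and $\Theta$ are $2\pi iV_\ZZ$-periodic. Evaluating at $A_0+2\pi i\mu$ shows that $e^{-2\pi i\langle\mu,\nu_k\rangle}$ has a non-zero limit for each $\mu\in V_\ZZ$. So $\nu_k-\lambda_k$ converges for suitable $\lambda_k\in\Lambda$. Replacing $\psi_D$ by $\psi_D-\lambda_k$ gives the convergence, and the remaining properties pass to the limit.
\end{proof}

\section{Compactified free field and bosonization}\label{s:bos}

\subsection{The instanton component}

\begin{prop}\label{gauss}
For a suitable representative $\psi_0$ of the class \eqref{shift}, $|\hat Z(\xi)|$ is proportional to $\exp(-\frac\pi2\|\xi+\psi_0\|^2)$.
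\end{prop}

\begin{proof}
By \eqref{grad} and Lemma~\ref{period}, $Z(A+A_\lambda)=C_\lambda e^{-\langle A,\lambda\rangle}Z(A)$ with $C_\lambda\ne0$. Since $\Re\langle A_\lambda,\xi\rangle=-\pi(\xi,\lambda)$, comparing coefficients gives
\[
|C_\lambda|\,|\hat Z(\xi+\lambda)|=e^{-\pi(\xi,\lambda)}|\hat Z(\xi)|.
\]
So no coefficient vanishes, and the increments of $\log|\hat Z(\xi)|+\frac\pi2\|\xi\|^2$ do not depend on $\xi$. Hence $|\hat Z(\xi)|\propto\exp(-\frac\pi2\|\xi+\xi_0\|^2)$ for some $\xi_0\in\Hh$. It remains to prove that $\xi_0-\psi_0\in\Lambda$.

By Lemma~\ref{dual}(1), $\nabla\log Z(A_*+A)+\nabla\log Z(A_*-A)$ is a constant, which we call $-\nu$. Therefore
\[
Y(A)=e^{\langle A,\nu\rangle/2}Z(A_*+A)
\]
is even or odd. Periodicity of $Z$ forces $\nu\in\Lambda$. The coefficient of $Y$ at $\xi+\nu/2$ has modulus proportional to $\exp(-\frac\pi2\|\xi+\xi_0-\psi_0\|^2)$. By symmetry, $\xi_0-\psi_0=\nu/2$.

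Suppose that $\nu\notin2\Lambda$. For $\mu\in V_\ZZ$ we have $Y(A+2\pi i\mu)=(-1)^{\langle\mu,\nu\rangle}Y(A)$. So we can choose $\mu$ such that $A\mapsto Y(\pi i\mu+A)$ is odd. If $\partial\Sigma_0\ne\varnothing$, its vanishing at $0$ contradicts Lemma~\ref{dual}(2). If $\Sigma_0$ is closed, restrict this function to real $A$, where it is a constant times a real function. By Lemma~\ref{dual}(3) the real function has a constant sign on an open dense set, so it cannot be odd.
\end{proof}

\subsection{The scalar component}
For $n\ge2$ let $\Cum(A;\gamma_1,\dots,\gamma_n)$ be the limit of \eqref{cum}, given by Corollary~\ref{traces}. For $n=1$ put $\Cum(A;\gamma)=\partial_\gamma\log Z(A)$ and
\[
m_k(\gamma)=\Cum_k(A_0;\gamma)-\Cum(A_0;\gamma).
\]
By Corollary~\ref{traces} and \eqref{grad}, $\Cum_k(A;\gamma)-m_k(\gamma)\to\Cum(A;\gamma)$. We write $\phi(\gamma)$ for the increment of $\phi$ along $\gamma$.

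\begin{prop}\label{scalar}
For $A\notin\Theta$ and disjoint paths in $\Sigma_0\smm P$,
\[
\Cum(A;\gamma_1,\dots,\gamma_n)=\partial_{\gamma_1}\cdots\partial_{\gamma_n}\log Z(A)+\mathbf 1_{n=2}\,\EE[\phi(\gamma_1)\phi(\gamma_2)].
\]
\end{prop}

\begin{proof}
We use induction on $n$; the case $n=1$ is the definition. For $n\ge2$ both sides are integrals of forms that are smooth off the diagonals. So we may assume that $\gamma_2,\dots,\gamma_n$ are short and lie in the interior of $\Sigma_0$.

The left-hand side is the integral over $\hat\gamma_1\times\dots\times\hat\gamma_n$ of a symmetric meromorphic form on $\Sigma^n$. For $n\ge3$ its poles on the diagonals are at most simple, so by symmetry there are none. For $n=2$ its singular part is $-dz_1dz_2/(4\pi^2(z_1-z_2)^2)$.

Integration over $\hat\gamma_2,\dots,\hat\gamma_n$ gives a meromorphic $1$-form $\omega$, and the left-hand side equals $\int_{\gamma_1}(\omega-\sigma^*\omega)$. If $n\ge3$, put $\omega'=\omega-\sigma^*\omega$. If $n=2$ and $\gamma_2$ runs from $x$ to $y$, the singular part of $\omega-\sigma^*\omega$ on $\Sigma_0$ is $-\frac1{2\pi^2}\,d\log|(z-y)/(z-x)|$. In this case put
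\[
\omega'=\omega-\sigma^*\omega-\pi^{-1}d\bigl(\mathsf G(\cdot,y)-\mathsf G(\cdot,x)\bigr).
\]
In both cases $\omega'\in\Hh\otimes\CC$, so $\omega'$ is determined by its integrals over relative cycles. These cycles can be drawn away from $\gamma_2,\dots,\gamma_n$. The limit of \eqref{der} then gives $\omega'=\nabla\Cum(A;\gamma_2,\dots,\gamma_n)$, which completes the induction.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{main1}}
Join $y_i$ to $x_i$ by disjoint paths $\gamma_i$ in $\Sigma_0\smm P$, and put $X_i=h_D(\gamma_i)-m_k(\gamma_i)$. Express moments through cumulants and use Propositions~\ref{det} and~\ref{scalar}. Locally uniformly off $\Theta$,
\begin{multline}\label{series}
\frac1{Z_k(A_0)}\EE\Bigl[s_k(\psi_D)e^{\langle A,\psi_D\rangle}\prod_iX_i\Bigr]\\
\longrightarrow\sum_{\xi\in\Lambda}\hat Z(\xi)e^{\langle A,\xi\rangle}\,\EE\prod_i\Bigl(\phi(\gamma_i)+\int_{\gamma_i}\xi\Bigr).
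\end{multline}
By the extension principle this holds on all of $V$. Cauchy's inequalities show that the coefficients of $e^{\langle A,\xi\rangle}$ converge in $\ell^1(\Lambda)$ with any exponential weight.

For $n=0$ the coefficients are $s_k(\xi)\PP[\psi_D=\xi]/Z_k(A_0)$. Taking moduli and summing gives $|Z_k(A_0)|^{-1}\to\sum|\hat Z|$. By Proposition~\ref{gauss},
\[
\PP[\psi_D=\xi]\to\PP[\psi-\psi_0=\xi].
\]
The numbers $s_k(\xi)Z_k(A_0)$ are therefore uniformly bounded and converge to $\PP[\psi-\psi_0=\xi]/\hat Z(\xi)$. Multiplying the coefficients in \eqref{series} by them, we obtain
\[
\EE\Bigl[\mathbf 1_{\psi_D=\xi}\prod_iX_i\Bigr]\to\PP[\psi-\psi_0=\xi]\;\EE\prod_i\Bigl(\phi(\gamma_i)+\int_{\gamma_i}\xi\Bigr).
\]
This holds in $\ell^1(\Lambda)$ with any exponential weight, and for every subfamily of the paths.

Finally, $\Psi_k=\psi_D-\EE\psi_D$, and the increment of $\Phi_k$ along $\gamma_i$ is $X_i-\int_{\gamma_i}\psi_D$ minus its mean. This mean tends to zero by the case $n=1$. Expanding the product proves the theorem. \qed

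\subsection{Proof of Theorem~\ref{main2}}
Consider points $x_1,y_1,\dots,x_n,y_n\in\Sigma_0$. Let $d$ be the minimum of their mutual distances and of their values of $r$. We claim that for every polynomial $F$ and every $\eps>0$,
\begin{equation}\label{dom}
\Bigl|\EE\Bigl[F(\Psi_k)\prod_i\bigl(\Phi_k(x_i)-\Phi_k(y_i)\bigr)\Bigr]\Bigr|\le Cd^{-\eps}\prod_i\bigl(r(x_i)^{\beta-1}+r(y_i)^{\beta-1}\bigr).
\end{equation}

\emph{Step 1: choice of paths.} There are paths $\gamma_i$ of bounded length from $y_i$ to $x_i$ with the following property. If $z\in\gamma_i$ is at arc length $t$ from the nearer endpoint $x$, then
\[
\dist(z,\gamma_j)\ge c(d+t)\quad(j\ne i),\qquad r(z)\ge c(r(x)+t).
\]
To construct them, add $p_1,\dots,p_m$ to our points. By the pigeonhole principle there is a small scale $s_0$, bounded below, at which the points split into clusters of diameter much less than $s_0$ and at mutual distances much greater than $s_0$. Map a neighborhood of each cluster to a disc or an upper half-disc by a bi-Lipschitz chart. Rotate the axes $(X,Y)$ slightly, so that the abscissae of any two points of the cluster differ by at least a constant times their distance.

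From the $j$th point from the left draw a segment of length $s_0$ in the direction $(j\alpha,1)$, where $\alpha$ is a small constant. The functional $X-(j+\frac12)\alpha Y$ shows that the points at times $t,t'$ on the $j$th and on a later segment are at distance at least a constant times $t+t'$ plus the initial distance. Discard the segments starting at $P$. Join the free ends of the others in pairs, staying at a definite distance from the other paths and from $P$.

\emph{Step 2: separated points.} Let $d\ge C\delta$. Insert Proposition~\ref{bound} into \eqref{bilinear} and \eqref{cum}. The reflected term of $R_{0,A}$ obeys the same bound, since $\dist(z,\sigma z')\ge\dist(z,z')$ for $z,z'\in\Sigma_0$. In each cyclic product, the part of $\gamma_i$ nearer to an endpoint $x$ contributes at most
\[
Cr(x)^{\beta-1}\log(2/d)\int_0^C\frac{dt}{d+t}\le Cr(x)^{\beta-1}\log^2(2/d).
\]
The same bound holds for $\Cum_k(A;\gamma_i)-m_k(\gamma_i)$. So the left-hand side of \eqref{series} is bounded by the right-hand side of \eqref{dom}, locally uniformly off $\Theta$. By the extension principle this is true locally uniformly on $V$. Taking coefficients and centering as in the preceding proof gives \eqref{dom}.

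\emph{Step 3: close points.} By (B), moving a point by $O(\delta)$ changes $\Phi_k$ by at most $\delta^{-o(1)}+C\|\Psi_k\|$. Let $W=\Phi_k(x)-\Phi_k(y)$ and $\varrho=(r(x)+\delta)^{\beta-1}+(r(y)+\delta)^{\beta-1}$. Choose $2l$ pairs of points within $O(\delta)$ of $(x,y)$, all separated as in Step~2. The expectation of the product of the corresponding increments is at most $\delta^{-o(1)}\varrho^{2l}$ in modulus. Expanding this product around $W^{2l}$ and using Young's inequality gives $\EE W^{2l}\le\delta^{-o(1)}\varrho^{2l}$. H\"older's inequality now proves \eqref{dom} for $d<C\delta$.

\emph{Step 4: conclusion.} Average each $y_i$ over $\partial\Sigma_0$, or over a fixed small circle avoiding $P$ if $\Sigma_0$ is closed. In the latter case we normalize $\Phi_k$ to have zero average on this circle. For small $\eps$, the right-hand side of \eqref{dom} multiplied by $\prod_ir(x_i)^{-1}$ is integrable, by H\"older's inequality. Theorem~\ref{main1} and dominated convergence give the assertions about moments.

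For $0<t<1$ the kernel of the $H^{-t}$ norm is $O(\dist(x_1,x_2)^{2t-2})$. So \eqref{dom} with $n=2$ bounds $\EE\|\Phi_k\|^2_{H^{-t}}$. As $t$ is arbitrary, the compact embeddings between these spaces give tightness. The limit law is determined by its moments, which proves the theorem. \qed

\subsection{Proof of Corollary~\ref{corB}}
In the setting of \cite[Section~2.8]{Bas23} the flat metrics converge, and $\theta_j^\bullet=\theta_j^\circ=2\pi$. The origami maps are locally $O(\delta)$, and balls of radius $\delta$ contain boundedly many vertices. So (A1), (A2) and (B) hold, with $\delta$ replaced by a constant multiple. Every subsequence has a further subsequence satisfying (A3).

At a cone of angle $4\pi$ a smooth area form has density $O(1/r)$ with respect to the flat area. Integration by parts and Theorem~\ref{main2} therefore bound all moments of $\int u\wedge d\bar h$, uniformly over $1$-forms $u$ with $u$ and $du$ bounded. This implies the tightness and first moment hypotheses of \cite[Theorems~1 and~4]{Bas23}, so their conclusions hold. The same bounds upgrade convergence in law to convergence of all moments. \qed

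\end{document}
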